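\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\BM}{{\mathrm{BM}}}
\newcommand{\Hecke}{{\mathcal{H}}}
\newcommand{\Local}{{\mathcal{L}}}

\begin{document}

\title[The quadratic relation for homological representations]
{A short proof of the quadratic relation for homological
representations of the Iwahori--Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bigelow used the homology of configuration spaces to turn a
representation of the braid group $B_m$ into one of $B_n$, and proved
that the quadratic relation of the Iwahori--Hecke algebra passes from
the first to the second. We give a short proof, in which the four terms
of the relation appear as the four sides of a square. No duality or
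Hermitian form is needed, so the theorem holds for arbitrary modules
over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a theorem of Bigelow about the braid group
$B_n$ and the Iwahori--Hecke algebra $\Hecke_n$. Recall that $B_n$ has
generators $\sigma_1,\dots,\sigma_{n-1}$, subject to
\begin{itemize}
\item $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$,
\item $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$.
\end{itemize}
Fix a commutative ring $K$ and a unit $q\in K$. The $K$--algebra
$\Hecke_n$ has generators $T_1,\dots,T_{n-1}$, subject to the same
relations and to $(T_i+1)(T_i-q)=0$.

In \cite{B04}, Bigelow starts with a representation $V$ of $B_m$ and
uses it to twist the homology of the space of $m$ points in a disk with
$n$ punctures. This yields a representation $W$ of $B_n$. His main
theorem \cite[Theorem 5.1]{B04} says that if $V$ is an
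$\Hecke_m$--module then, with suitable normalizations, $W$ is an
$\Hecke_n$--module. Our aim is to give a simpler proof.

The idea is this. Two parallel arcs around one puncture define a square
in the space of pairs of points, and the heart of the theorem is that
this square vanishes in Borel--Moore homology. Its boundary is the loop
$(atat)(tata)^{-1}$, where $a$ takes one point around the puncture and
$t$ exchanges the two points while they are very close. Only the four
occurrences of $a$ matter. If $a$ has monodromy $q$ and $t$ has
monodromy $\tau$, then their coefficients add up to
$$1+q\tau-q\tau^2-\tau=(1-\tau)(1+q\tau).$$
The quadratic relation on $V$ says that this is zero. So the square
closes up, and it can then be shrunk into the puncture.

Section \ref{sec:construction} recalls the definition of $W$. Section
\ref{sec:structure} finds a spanning set for the relevant homology, and
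Section \ref{sec:square} makes the above idea precise. The theorem is
stated and proved in Section \ref{sec:theorem}, and Section
\ref{sec:conclusion} contains an example and some questions. From
homology theory we use only homotopy invariance, excision, long exact
sequences, and the product with a cube.

Homological representations of $\Hecke_n$ go back to Lawrence
\cite{L90,L96}, who worked with generic $q$. A case of the theorem with
$m=2$ is \cite[Lemma 5.3]{B03}. Bigelow and Tian
\cite[Theorem 5.4]{BT} have a version for a generalized Long--Moody
construction. We know that result only from the account by Negami
\cite{N}, who studies the related question for the Katz--Long--Moody
construction, so our comparison is with \cite{B04}.

From \cite{B04} we keep the spanning set, the division into three
cases, and the substance of the two easy cases. We replace the two long
parts of the argument. First, Bigelow obtains the spanning set by
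computing Borel--Moore homology and then applying Poincar\'e duality
and the universal coefficient theorem. For this he assumes that $K$ is
a field and that $V$ has an invariant Hermitian form, though he
suggests that the form could be avoided. We obtain the spanning set
directly, by combining an excision like the one in
\cite[Lemma 3.1]{B04} with the standard device of pushing points out to
the boundary, as in McDuff \cite{M}. Second, he treats the hard case by
three successive deformations and subdivisions, comparing orientations
and lifts after each. We read off one word.

That word is well known. It is the braid relation of type $B_2$, and
our calculation is a Fox derivative \cite{F}. With scalar coefficients,
the same derivative occurs in Bigelow's computation of the
Lawrence--Krammer representation \cite[Section 4]{B01}, and
\cite[Section 2]{B01} uses such relations to close up surfaces. What we
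add is the observation that, modulo nearby pairs of points, this
derivative alone decides whether the square vanishes.

The following notation is fixed throughout.
\begin{itemize}
\item $I=[0,1]$, and paths are concatenated from left to right.
\item $D$ is the rectangle $[0,n+1]\times[-1,1]$ in the complex plane.
\item $p_j=j$ for $j=1,\dots,n$, and $D_n=D\setminus\{p_1,\dots,p_n\}$.
\item $C_m(X)$ is the space of $m$--element subsets of $X$.
\end{itemize}
Using a rectangle for the disk is only a choice of coordinates. We view
$B_n$ as the mapping class group of $D_n$ relative to $\partial D$,
with $\sigma_i$ the counterclockwise half twist supported near
$[p_i,p_{i+1}]$. We view $B_m$ as the fundamental group of $C_m(D)$,
and call its counterclockwise generators $\tau_1,\dots,\tau_{m-1}$.

\section{Recalling the construction}
\label{sec:construction}

This section follows \cite[Section 2]{B04}. Let $V$ be any $K$--module
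with a linear action of $B_m$. Put $C=C_m(D_n)$, and let $\partial C$
be the set of configurations that meet $\partial D$. Choose a basepoint
$c_0$ with all its points on $\partial D$.

A loop in $C$ based at $c_0$ determines a braid $\beta\in B_m$, by
filling in the punctures. It also determines an integer $w$, the
winding number of $\prod_{i,j}(z_i-p_j)$ about $0$, where
$z_1,\dots,z_m$ are the moving points. Let $\Local$ be the flat bundle
over $C$ with fiber $V$ in which a lift of this loop starting at $v$
ends at $q^w\beta v$. We need two kinds of loop, at any basepoint.
\begin{itemize}
\item One point goes once counterclockwise around one puncture, inside
a disk that contains no other point of the configuration. The monodromy
is $q$.
\item Two points make a counterclockwise half twist, inside a disk that
contains no puncture and no other point. The monodromy is conjugate to
$\tau_1$.
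\end{itemize}

\emph{All homology has coefficients in $\Local$ or in a pullback of
$\Local$.} The relative Borel--Moore homology is
$$H_m^\BM(C,\partial C)=
  \varprojlim_A H_m(C,\partial C\cup(C\setminus A)),$$
where $A$ runs over the compact subsets of $C$.

A homeomorphism of $D_n$ that fixes $\partial D$ pointwise acts on $C$
and preserves $\beta$ and $w$. It therefore lifts to a unique
automorphism of $\Local$ that is the identity over $c_0$. This lift is
the identity over every configuration contained in $\partial D$, since
those form a connected set of fixed points. In this way $B_n$ acts on
the three modules
$$H_m(C)\to H_m(C,\partial C)\to H_m^\BM(C,\partial C),$$
and the natural maps between them are equivariant. The representation
$W$ is the image of the composite.

If $n\le1$ or $m=0$ then the action is trivial, so we assume $n\ge2$
and $m\ge1$.

\section{The structure of $H_m(C,\partial C)$}
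\label{sec:structure}

Let $f_1,\dots,f_m\colon(I,\partial I)\to(D_n,\partial D)$ be paths with
disjoint images. Their product is a map
$(I^m,\partial I^m)\to(C,\partial C)$. Each $v$ in the fiber over
$\{f_1(0),\dots,f_m(0)\}$ determines a lift of this map to $\Local$, and
hence a class
$$[f_1,\dots,f_m;v]\in H_m(C,\partial C).$$
A homotopy through such families of paths does not change the class,
provided $v$ is carried along. A braid acts by moving the paths and
leaving $v$ alone.

\begin{defn}
A \emph{vertical cube} is a class $[f_1,\dots,f_m;v]$ in which the $f_i$
are vertical segments running from the bottom of $D$ to the top, lying
between $p_1$ and $p_n$, and listed from left to right.
\end{defn}

\begin{lem}
\label{lem:span}
The vertical cubes span $H_m(C,\partial C)$.
\end{lem}

\begin{proof}
Let $R\subset C$ be the closed set of configurations contained in
$[p_1,p_n]$. Let $N$ be the open set of configurations whose real parts
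are distinct and form an element of $R$. Consider the maps induced by
inclusion
$$\begin{CD}
H_m(N,N\cap\partial C) @>>> H_m(C,\partial C)\\
@VVV @VVV\\
H_m(N,N\setminus R) @>>> H_m(C,C\setminus R).
\end{CD}$$
The bottom map is an isomorphism by excision.

Write each point of a configuration as $z_i=x_i+y_i$, where $x_i$ is the
point of $[p_1,p_n]$ nearest to $z_i$. Let $h$ be the largest of the
numbers $|\mathrm{Re}\,y_i|$ and $|\mathrm{Im}\,y_i|$. Then
$R=\{h=0\}$ and $\partial C=\{h=1\}$. If $h>0$, multiply all the $y_i$
by a common factor that grows linearly from $1$ to $1/h$. The points
remain distinct and remain in $D_n$. This is a deformation retraction of
$C\setminus R$ onto $\partial C$, and it restricts to one of
$N\setminus R$ onto $N\cap\partial C$. Hence the two vertical maps are
isomorphisms, and so is the top map.

Taking real and imaginary parts, from left to right, identifies
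$(N,N\cap\partial C)$ with $R\times([-1,1]^m,\partial[-1,1]^m)$. The
components of $R$ are convex. So $H_m(N,N\cap\partial C)$ is spanned by
the lifts of the cubes $\{x\}\times[-1,1]^m$ for $x\in R$, and these are
the vertical cubes.
\end{proof}

\section{A square}
\label{sec:square}

The next lemma is the only place where the quadratic relation on $V$ is
used.

\begin{lem}
\label{lem:square}
Suppose $(\tau_1-1)(q\tau_1+1)=0$ on $V$. If a vertical cube has both
$f_1$ and $f_2$ between $p_1$ and $p_2$, then its image in
$H_m^\BM(C,\partial C)$ is zero.
\end{lem}

\begin{proof}
Fix a compact set $A\subset C$. Choose $0<\epsilon<1$ so that no
configuration in $A$ has two points less than $\epsilon$ apart. Let $E$
be the part of $D_n$ on or to the left of $f_2$. This is a rectangle
with the single puncture $p_1$. Define $Y_\epsilon\subset Z\subset Y$ as
follows.
\begin{itemize}
\item $Y=C_2(E)$.
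\item $Y_\epsilon$ consists of the pairs that are less than $\epsilon$
apart.
\item $Z$ consists of $Y_\epsilon$ and the pairs that meet $\partial D$.
\end{itemize}
Adjoining one point on each of $f_3,\dots,f_m$ gives a map
$Y\times I^{m-2}\to C$. The pullback of $\Local$ comes from a bundle
over $Y$, because $I^{m-2}$ is contractible. Taking the product with
$I^{m-2}$ therefore gives a map
$$H_2(Y,Z)\to H_m(C,\partial C\cup(C\setminus A)).$$
Our cube is the image of the class $s$ of a lift of the square
$f_1\times f_2$. Since $A$ is arbitrary, it is enough to prove $s=0$.

Shrinking $E$ linearly towards $p_1$ keeps $Y_\epsilon$ inside itself,
and eventually carries all of $Y$ into $Y_\epsilon$. So
$H_2(Y,Y_\epsilon)=0$. By the exact sequence of the triple, the boundary
map
$$\partial\colon H_2(Y,Z)\to H_1(Z,Y_\epsilon)$$
is injective. It remains to compute $\partial s$.

Slide the ends of $f_1$ and $f_2$ along $\partial D$ onto the left side
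$J$ of $D$. From bottom to top they are now
$$f_2(0),\quad f_1(0),\quad f_1(1),\quad f_2(1).$$
Take as basepoint of $Z$ a pair in $J$ less than $\epsilon$ apart. Since
$C_2(J)$ is a contractible subset of $Z$, any path in $Z$ with its ends
in $C_2(J)$ defines an element of $\pi_1(Z)$. Define two loops at the
basepoint.
\begin{itemize}
\item In $a$, the lower point rests while the upper point goes once
counterclockwise around $p_1$. The monodromy is $q$.
\item In $t$, the lower point hops over the upper point along a
semicircle centered there, and then both slide down $J$ to the
basepoint. This loop lies in $Y_\epsilon$, and its monodromy $\tau$ is
conjugate to $\tau_1$.
\end{itemize}

On each side of the square, one point rests at some $r\in J$, while the
other leaves $J$, goes counterclockwise around $p_1$, and returns to
$J$. Any homotopy of the moving point in $E\setminus\{r\}$ keeps the
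pair in $Z$, and $E\setminus\{r\}$ is homotopy equivalent to a circle.
So if the moving point starts and ends above $r$, then the side
represents $a$. Starting below $r$ adds a hop $t$ at the beginning, and
ending below $r$ adds $t^{-1}$ at the end. The four sides are therefore
as follows.
$$\begin{array}{c|c|c|c}
\text{side}&\text{starts}&\text{ends}&\text{class in }\pi_1(Z)\\ \hline
f_1\times f_2(0)&\text{above}&\text{above}&a\\
f_1(1)\times f_2&\text{below}&\text{above}&ta\\
f_1\times f_2(1)&\text{below}&\text{below}&tat^{-1}\\
f_1(0)\times f_2&\text{below}&\text{above}&ta
\end{array}$$
Thus the boundary of the square is homotopic in $Z$ to
$$a\,(ta)\,(tat^{-1})^{-1}(ta)^{-1}=(atat)(tata)^{-1},$$
and $\partial s$ is represented by a lift of this loop, starting at $v$,
say.

Write $[a;v]\in H_1(Z,Y_\epsilon)$ for the class of the lift of $a$ that
starts at $v$. This is linear in $v$. Every lift of $t$ is zero in
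$H_1(Z,Y_\epsilon)$. Following the lifts of $atat$ and $tata$ from $v$,
one letter at a time, gives
\begin{align*}
\partial s&=\bigl([a;v]+[a;q\tau v]\bigr)
           -\bigl([a;\tau v]+[a;q\tau^2v]\bigr)\\
          &=[a;(1-\tau)(1+q\tau)v]=0.\qedhere
\end{align*}
\end{proof}

\section{The quadratic relation}
\label{sec:theorem}

We can now prove Bigelow's theorem. Recall that $K$ is any commutative
ring, $q$ is any unit, and $V$ is any $K$--module with an action of
$B_m$.

\begin{thm}
\label{thm:main}
Suppose $(\tau_i-1)(q\tau_i+1)=0$ on $V$ for $1\le i<m$. Then
$$(\sigma_i-1)(\sigma_i+q)=0\qquad(1\le i<n)$$
on the image of $H_m(C,\partial C)$ in $H_m^\BM(C,\partial C)$, and in
particular on $W$.
\end{thm}

\begin{proof}
Every $\sigma_i$ is conjugate to $\sigma=\sigma_1$. By Lemma
\ref{lem:span}, we need only show that $(\sigma-1)(\sigma+q)$ kills the
image of each vertical cube $u=[f_1,\dots,f_m;v]$. Let $k$ be the number
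of segments $f_i$ between $p_1$ and $p_2$. If $k\ge2$ then the image of
$u$ is zero by Lemma \ref{lem:square}.

Otherwise, cut $D$ along a vertical line just to the right of $p_2$, and
let $Q$ be the closed rectangle on the left. Take $\sigma$ to be
supported in the interior of $Q$. If $k=0$ then no $f_i$ meets $Q$, so
$\sigma u=u$.

If $k=1$ then only $f_1$ meets $Q$. Slide both its ends along
$\partial D\cap Q$ to the point $0$, carrying $v$ along. It becomes a
counterclockwise loop $g$ around $p_1$. The loop $\sigma(g)$ passes
beneath $p_1$ to go around $p_2$, so $\sigma(g)\,g$ is homotopic in
$Q\cap D_n$ to the counterclockwise perimeter $c$ of $Q$. The monodromy
along $\sigma(g)$ is $q$. Cutting the cube in two therefore gives
$$[c,f_2,\dots,f_m;v]
 =[\sigma(g),f_2,\dots,f_m;v]+[g,f_2,\dots,f_m;qv]
 =(\sigma+q)u.$$
Since $\sigma$ fixes $c,f_2,\dots,f_m$, the left side is killed by
$\sigma-1$.
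\end{proof}

\section{Conclusion}
\label{sec:conclusion}

In terms of the Iwahori--Hecke algebra, the result reads as follows. On
any $\Hecke_m$--module $V$, the operators $\tau_i=-T_i^{-1}$ satisfy the
hypothesis of Theorem \ref{thm:main}. The operators
$T_i=q\sigma_i^{-1}$ then make $W$ into an $\Hecke_n$--module.

\subsection{The rank one case}

Suppose $m=2$, $K$ is a field, and $V=K$. Then $\tau$ is a scalar, and
the sides of the square in Section \ref{sec:square} contribute $1$,
$q\tau$, $-q\tau^2$ and $-\tau$, in cyclic order. The two roots of the
quadratic relation correspond to the two ways of pairing adjacent sides.
For $\tau=1$, the first side cancels the fourth and the second cancels
the third. For $\tau=-q^{-1}$, which is the case treated in \cite{B03},
the first cancels the second and the third cancels the fourth.

\subsection{Further questions}

Our argument does not identify $W$, and we make no claim about Bigelow's
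conjecture \cite[Conjecture 6.1]{B04}, by which iterating the
construction would give every irreducible $\Hecke_n$--module. It does
bear on two of the questions at the end of \cite{B04}.
\begin{itemize}
\item Does the conjecture extend to local rings?
\item Does the construction have an analogue for the
Birman--Murakami--Wenzl algebra?
\end{itemize}
For the first, Theorem \ref{thm:main} shows that $W$ is at least an
$\Hecke_n$--module over such a ring. For the second, Section
\ref{sec:square} suggests looking for the relations of that algebra in
the boundaries of cubes in the configuration spaces of two and three
points.

\end{document}
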